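\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\Th}[1]{\widehat{\Theta_{#1}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\bx}[1]{\langle #1\rangle}
\newcommand{\ltp}{\mathbin{\hat\times}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\dist}{\operatorname{dist}}

\title{Inner horns for $n$-quasi-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

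\begin{document}

\begin{abstract}
For every $1\le n\le\omega$, we characterise Ara's $n$-quasi-categories and the fibrations into them by lifting properties with respect to inner horn inclusions and equivalence extensions. Maehara had done so for $n=2$. We determine exactly which sets of equivalence extensions suffice, and show that the inner horns alone describe the fibrant objects of the Cisinski--Joyal model structure. The restriction to fibrant codomains cannot be removed: for no $n$, not even $n=1$, are the trivial cofibrations generated by countably many maps between countable objects.
\end{abstract}

\maketitle

\section{Introduction}

A quasi-category is a simplicial set in which every inner horn has a filler. When Joyal introduced the cell category $\Theta_\omega$ \cite{Joyal:Theta}, he proposed to define weak $\omega$-categories by a condition of the same kind, and Berger \cite{Berger:nerve} worked out the relevant faces and horns. The homotopy theory of presheaves on $\Theta_n$ was later built from different data. Cisinski and Joyal considered the model structure generated by the spine inclusions, and Ara \cite{Ara} and Gindi \cite{Gindi:omega} found that it has too few weak equivalences. The fibrant objects of Ara's localisation of it are the \emph{$n$-quasi-categories}, which model $(\infty,n)$-categories.

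For $n=2$, Maehara \cite[Theorem 6.1]{Maehara} proved that the fibrations into $2$-quasi-categories are detected by the inner horn inclusions and equivalence extensions of Oury \cite{Oury}. Gindi \cite{Gindi:enriched} treated the horizontal horns for a general wreath product $\Delta\wr\mathcal C$, obtaining a model structure from which Ara's is reached by localising. We know of no description of the $n$-quasi-categories by horns for $n\ge3$.

In this paper we give such a description for all $1\le n\le\omega$, in a form that cannot be reduced (Theorem \ref{main}). Among the equivalence extensions we single out the \emph{essential} ones, each of which has a \emph{type} $(k,d)$. A set of equivalence extensions, together with the inner horns, characterises the $n$-quasi-categories if and only if it contains an essential one of each type with $1\le k<n$ and $d\ge1$. Adding the inclusion $e$ of a point into the free-living isomorphism then characterises the fibrations into them. This is new for $n=2$ as well: of Maehara's maps $\Psi^j[m;\mathbf q]\hookrightarrow\Phi^j[m;\mathbf q]$, it is enough to keep those with $j=1$, $\mathbf q=\mathbf 0$ and $m\ge2$, and none of these can be left out.

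Along the way we show that the presheaves with inner horn fillers are precisely the fibrant objects of the Cisinski--Joyal model structure (Theorem \ref{CJ}). Gerigk \cite{Gerigk} conjectured the analogous statement for a different indexing category, due to Simpson.

One would like to drop the hypothesis that the codomain is fibrant. Campbell \cite{Campbell} showed that for $n=1$ the inner horns and $e$ no longer suffice. We prove that, for every $n$, no countable set of maps between countable objects does (Theorem \ref{uncountable}).

Section \ref{background} fixes notation. Section \ref{horns} compares horns with spines. It builds on Oury's and Gindi's treatment of products, Joyal's treatment of spines, and Maehara's method of attaching one shuffle at a time. Section \ref{extensions} analyses the equivalence extensions. The main theorem is proved in Section \ref{characterisation}, and Section \ref{arbitrary} deals with arbitrary codomains.

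\section{Background}\label{background}

\subsection{Cellular sets}
Let $\Theta_0$ be the terminal category, with object $[0]$. Let $\Theta_n=\Delta\wr\Theta_{n-1}$ be Berger's wreath product \cite{Berger:wreath}, and let $\Theta_\omega$ be the union of the $\Theta_n$. We put $\omega-1=\omega$. An object of $\Theta_n$ has the form $T=[m;T_1,\dots,T_m]$ with $m\ge0$ and $T_j\in\Theta_{n-1}$. Its \emph{dimension} is $m+\sum_j\dim T_j$, and its \emph{height} is the least $k$ with $T\in\Theta_k$. We write $\Th n$ for the category of presheaves, or \emph{cellular sets}, and identify $T$ with the presheaf it represents.

For $B_1,\dots,B_m\in\Th{n-1}$ there is a cellular set $[m;B_1,\dots,B_m]$ \cite{Rezk}. A cell of shape $[l;S_1,\dots,S_l]$ consists of a map $\alpha:[l]\to[m]$ in $\Delta$ and \emph{labels}
\[
x_j\in B_j(S_i)\qquad\text{for }\alpha(i-1)<j\le\alpha(i).
\]
The image of $\alpha$ is the \emph{support} of the cell. For representable $B_j$ this describes the morphisms of $\Theta_n$. We put $\Sigma B=[1;B]$ and $D_k=\Sigma^k[0]$. The functor $\Sigma$ preserves connected colimits.

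A morphism of $\Theta_n$ is a \emph{degeneracy} if $\alpha$ is surjective and all its labels are degeneracies. The cells of $T$ that are not degeneracies form its boundary, with inclusion $b_T:\partial T\hookrightarrow T$. Every monomorphism is a transfinite composite of pushouts of the maps $b_T$, and $\partial T$ is built from those of dimension less than $\dim T$ \cite{Berger:nerve,BR}.

We regard simplicial sets as cellular sets by pulling back along the projection $\pi:\Theta_n\to\Delta$. This embedding has a left adjoint $\pi_!$. Let $J$ be the nerve of the contractible groupoid on $\{0,1\}$, and let $e:\{0\}\hookrightarrow J$ and $\beta:\{0,1\}\hookrightarrow J$ be the inclusions.

\subsection{Gluing}
A class of monomorphisms is \emph{saturated} if it is closed under pushouts, transfinite composites and retracts. We call it \emph{cancellative} if moreover it contains a monomorphism $v$ whenever it contains $u$ and $vu$. We abbreviate ``right lifting property'' to RLP.

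The \emph{complement} of an inclusion $A\subset B$ is the family of sets $B(T)\setminus A(T)$. A commutative square from $A\subset B$ to $A'\subset B'$ is a pushout if and only if $B\to B'$ restricts to a bijection between the complements. All pushouts below are verified in this way. The Leibniz product $u\ltp v$ of two inclusions has as its complement the product of their complements.

\subsection{Box products}
The following is an explicit form of Oury's Leibniz box product.

\begin{definition}
Let $u_j:A_j\subset B_j$ be inclusions in $\Th{n-1}$ for $1\le j\le m$, and let $I\subset\{1,\dots,m-1\}$. We write
\[
\bx{u_1,\dots,u_m}_I
\]
for the inclusion into $[m;B_1,\dots,B_m]$ whose complement consists of the cells whose support contains $[m]\setminus I$ and whose labels satisfy $x_j\notin A_j$ for all $j$. We omit $I$ when it is empty, and write $c$ for $\{c\}$.
\end{definition}

Thus $\bx{\,}=b_{[0]}$, $\bx u=\Sigma u$ and $b_T=\bx{b_{T_1},\dots,b_{T_m}}$.

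\begin{lemma}\label{box}\hfill
\begin{itemize}
\item[(i)] Fix $I$ and all entries but one. The resulting operation preserves pushouts and retracts, and $\bx{\dots,v'v,\dots}_I$ is a pushout of $\bx{\dots,v,\dots}_I$ followed by $\bx{\dots,v',\dots}_I$. Similarly for transfinite composites. Hence the preimage of a saturated (cancellative) class is saturated (cancellative).
\item[(ii)] If $c\in I$, then $\bx{u_1,\dots,u_m}_I$ is a pushout of
\[
\bx{u_1,\dots,u_c\ltp u_{c+1},\dots,u_m}_{I'},\qquad I'=(\delta^c)^{-1}(I),
\]
followed by $\bx{u_1,\dots,u_m}_{I\setminus\{c\}}$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), the complement in each degree is a disjoint union, indexed by the possible $\alpha$, of products of the complements of the $u_j$. For (ii), the two complements in $[m;B_1,\dots,B_m]$ differ by cells whose support omits $c$. The cells whose support omits $c$ form a copy of $[m-1;B_1,\dots,B_c\times B_{c+1},\dots,B_m]$.
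\end{proof}

\subsection{Two kinds of horn}
Let $T=[m;T_1,\dots,T_m]$. The \emph{Oury horns} of $T$ are defined recursively. They are the \emph{horizontal} ones $\bx{b_{T_1},\dots,b_{T_m}}_c$ for $0<c<m$, and the \emph{vertical} ones $\bx{b_{T_1},\dots,h,\dots,b_{T_m}}$ whose $j$-th entry $h$ is an Oury horn of $T_j$. We write $\H$ for the set of all Oury horns in $\Th n$, and $\A$ or $\A_n$ for the saturated class it generates. Members of $\A$ are called \emph{inner anodyne}.

A \emph{$(p,q)$-shuffle} is a maximal chain $\sigma$ in $[p]\times[q]$. It determines an interleaving of a list of length $p$ with a list of length $q$. A cell of $[p;B_1,\dots,B_p]\times[q;C_1,\dots,C_q]$ has a support in $[p]\times[q]$. The cells supported in $\sigma$ form a copy of $[p+q;\dots]$, taken with the interleaved list, and we call this subobject a shuffle too. The shuffles cover the product.

The \emph{hyperfaces} of $T$, that is, its faces of codimension one, are the following \cite{Berger:nerve}:
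\begin{itemize}
\item the face omitting the vertex $0$ if $T_1=[0]$, and the face omitting the vertex $m$ if $T_m=[0]$;
\item the \emph{$c$-th horizontal} hyperfaces $[m-1;T_1,\dots,U,\dots,T_m]$, for $0<c<m$ and $U$ a shuffle of $T_c\times T_{c+1}$;
\item the \emph{vertical} hyperfaces $[m;T_1,\dots,U,\dots,T_m]$, for $U$ a hyperface of some $T_j$.
\end{itemize}
Those of the first kind are \emph{outer}, those of the second are \emph{inner}, and those of the third are inner or outer as $U$ is. For an inner hyperface $\kappa$, the \emph{inner horn} $\Lambda^\kappa T\subset T$ is the union of all the other hyperfaces. We write $\H'$ for the set of these inclusions. For $n=2$, the sets $\H$ and $\H'$ are $\H_h\cup\H_v$ and $\H'_h\cup\H_v$ in the notation of \cite{Maehara}.

\begin{lemma}\label{description}\hfill
\begin{itemize}
\item[(i)] The domain of $\bx{b_{T_1},\dots,b_{T_m}}_c$ is the union of all hyperfaces other than the $c$-th horizontal ones.
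\item[(ii)] The inner horns at vertical hyperfaces are the maps $\bx{b_{T_1},\dots,h',\dots,b_{T_m}}$ with $h'$ an inner horn of $T_j$.
\end{itemize}
\end{lemma}
\begin{proof}
A cell whose support omits $0$ lies in an outer hyperface: the one omitting $0$ if $T_1=[0]$, and otherwise the one given by any outer hyperface of $T_1$. The same goes for $m$. A cell whose support omits $i$, where $0<i<m$, lies in an $i$-th horizontal hyperface. A cell with a label in a hyperface of $T_j$ lies in the corresponding vertical hyperface. By induction this shows that $\partial T$ is the union of the hyperfaces, and it gives one containment in (i) and in (ii). The other containment is immediate from the definition of the box product.
\end{proof}

\subsection{Equivalence extensions}
Each \emph{equivalence extension} has a \emph{height} $k<n$ and a \emph{shape}. The only one of height $0$ is $e$, and its shape is $[0]$. If $\eps_j$ is one of height $k-1$ and shape $T_j$, then
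\[
\eps=\bx{b_{T_1},\dots,\eps_j,\dots,b_{T_m}}:\Psi\hookrightarrow\Phi
\]
is one of height $k$ and shape $T=[m;T_1,\dots,T_m]$. We call $\eps$ \emph{essential} if $T$ has height exactly $k$, and then its \emph{type} is $(k,\dim T-k)$. For example,
\begin{equation}\label{standard}
\Sigma^{k-1}\bx{e,\underbrace{b_{[0]},\dots,b_{[0]}}_{d}}
\end{equation}
is essential of type $(k,d)$. The only equivalence extension of height $k$ and shape $D_k$ is $\Sigma^ke$, which has a retraction. For $n=2$, the equivalence extensions of height $1$ form the set $\E_v$ of \cite{Maehara}.

There is a projection $\rho:\Phi\to\Sigma^kJ$. It is the identity when $k=0$. Otherwise it is the map $[m;T_1,\dots,\Phi_j,\dots,T_m]\to\Sigma\Phi_j$ that collapses every edge but the $j$-th, followed by the suspension of the projection for $\eps_j$.

\subsection{Spines and model structures}
The \emph{spine} $\Sp T\subset T$ is defined by $\Sp[0]=[0]$ and, for $m\ge1$, as the union of the $\Sigma\Sp T_j$ placed over the edges $\{j-1,j\}$. It is obtained by successively gluing globes $D_k$ along globes. Every map $\Sp T\to T'$ into a representable extends uniquely to $T$ \cite{Berger:nerve}.

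\begin{theorem}[Cisinski; see {\cite[2.2, 2.10, 2.14]{Ara}}]\label{Cisinski}
Let $S$ be a set of monomorphisms in $\Th n$. Among the model structures whose cofibrations are the monomorphisms and whose weak equivalences include $S$, there is one, $\M(S)$, with the fewest weak equivalences. An object is fibrant, and a map into a fibrant object is a fibration, if and only if it has the RLP with respect to the maps
\[
e\ltp b_T\quad(T\in\Theta_n)\qquad\text{and}\qquad s\ltp\beta^{\hat\times r}\quad(s\in S,\ r\ge0).
\]
\end{theorem}

Trivial cofibrations form a cancellative class, so $\M(S)$ depends only on the cancellative class generated by $S$. The \emph{Cisinski--Joyal model structure} is $\M(S)$ for $S$ the set of spine inclusions. \emph{Ara's model structure} \cite[5.17]{Ara} is obtained by adding to $S$ the maps $\Sigma^ke$, or equivalently their retractions, for $1\le k<n$. Its fibrant objects are the \emph{$n$-quasi-categories}. We use the same definition when $n=\omega$. For $n=1$ both structures are Joyal's.

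We need the following facts about simplicial sets \cite{Joyal:Kan,Joyal:applications}.
\begin{itemize}
\item[(S1)] The Leibniz product of an inner anodyne map and a monomorphism is inner anodyne.
\item[(S2)] A trivial cofibration of Joyal's model structure that is bijective on vertices, and whose codomain is a quasi-category, is inner anodyne (see also \cite[\S1]{Campbell}).
\item[(S3)] A quasi-category whose homotopy category is a groupoid is a Kan complex. An inner fibration between quasi-categories with the RLP with respect to $e$ restricts to a Kan fibration between the maximal Kan subcomplexes.
\end{itemize}

\begin{convention}
Some proofs in Section \ref{horns} use induction on $n$ to show that certain generating maps lie in a saturated or cancellative class. Each such map in $\Th\omega$ comes from $\Th n$, for some finite $n$, by pulling back along the truncation functor $\Theta_\omega\to\Theta_n$. This pullback preserves limits, colimits, representables and box products. Hence the case $n=\omega$ follows from the finite cases.
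\end{convention}

\section{Inner horns and the Cisinski--Joyal model structure}\label{horns}

\subsection{Inner anodyne maps are stable under Leibniz products}

\begin{lemma}\label{Leibniz}\hfill
\begin{itemize}
\item[(i)] The map $\bx{u_1,\dots,u_m}_I$ is inner anodyne if $I\ne\varnothing$, or if some $u_j$ is inner anodyne.
\item[(ii)] The Leibniz product of an inner anodyne map and a monomorphism is inner anodyne.
\item[(iii)] The map $e\ltp b_T$ is inner anodyne for $T\ne[0]$.
\end{itemize}
\end{lemma}
\begin{proof}
If $|I|=1$, or if $I=\varnothing$ and $u_j\in\A_{n-1}$, then Lemma \ref{box}(i) reduces (i) to the case of an Oury horn. The case $|I|\ge2$ follows by induction from Lemma \ref{box}(ii).

For the rest, fix lists of inclusions $u_1,\dots,u_m$ and $v_1,\dots,v_l$, with codomains $B_j$ and $C_j$. Consider the projection
\[
Z=[m;B_1,\dots,B_m]\times[l;C_1,\dots,C_l]\longrightarrow P=\Delta[m]\times\Delta[l].
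\]
Call a cell of $Z$ \emph{new} if all $m+l$ labels are present and each lies outside the domain of the corresponding $u_j$ or $v_j$. Given an inclusion $i:K\subset L$ of simplicial sets over $P$, let $G(i)$ be the inclusion into $L\times_PZ$ whose complement consists of the cells $(y,z)$ with $y\notin K$ and $z$ new. Then $G$ preserves pushouts and retracts over $P$, and takes transfinite composites to transfinite composites of pushouts.

Let $i$ be the boundary of $\Delta[r]$ (put $I=\varnothing$) or its $c$-th inner horn (put $I=\{c\}$), lying over $P$ by way of $\sigma:\Delta[r]\to P$. If $\sigma$ does not run from $(0,0)$ to $(m,l)$, then no cell over it is new and $G(i)$ is invertible. If it does, then
\[
G(i)=\bx{w_1,\dots,w_r}_I,
\]
where $w_t$ is the Leibniz product of those $u_j$ and $v_j$ whose edges are crossed by the $t$-th step of $\sigma$. An empty Leibniz product is $b_{[0]}$. We draw two conclusions using (i).
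\begin{itemize}
\item[(a)] If $i$ is inner anodyne, then so is $G(i)$. Indeed, $i$ is a retract over $L$ of a composite of pushouts of simplicial inner horns.
\item[(b)] If some $u_j$ is inner anodyne and (ii) holds in $\Th{n-1}$, then $G(i)$ is inner anodyne for every $i$. Indeed, $u_j$ is a factor of one of the $w_t$.
\end{itemize}

We prove (ii) by induction on $n$. It suffices to treat the product of an Oury horn $\bx{u_1,\dots,u_m}_I$ with a boundary inclusion $\bx{v_1,\dots,v_l}$. This product is $G(i\ltp b_{[l]})$, where $i$ is $\Lambda^c[m]\subset\Delta[m]$ for a horizontal horn and $b_{[m]}$ for a vertical one. The first case follows from (S1) and (a), and the second from (b).

For (iii), take $l=0$ and $u_j=b_{T_j}$. Then $e\ltp b_T=G(e\ltp b_{[m]})$. Since $m\ge1$, the simplicial map $e\ltp b_{[m]}$ is inner anodyne by (S2), and (a) applies.
\end{proof}

\subsection{Horns and spines generate the same cancellative class}
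Let $\W$ or $\W_n$ be the cancellative class generated by $\H$. Since $\Sigma$ preserves Oury horns, we have $\Sigma\W_{n-1}\subset\W_n$.

\begin{lemma}\label{spines}
The cancellative class $\W'$ generated by the spine inclusions is equal to $\W$.
\end{lemma}
\begin{proof}
Since $\Sigma$ preserves spine inclusions, $\Sigma\W'_{n-1}\subset\W'_n$. For $T=[m;T_1,\dots,T_m]$ with $m\ge2$, let $T^-$ and $T^+$ be the faces omitting the vertex $m$ and the vertex $0$, and let $T^0=T^-\cap T^+$. Consider
\[
\Sp T\subset\Sp T\cup T^-\subset T^-\cup T^+\subset T.
\]
The first inclusion is a pushout of $\Sp T^-\subset T^-$. The second is a pushout of $\Sp T^+\cup T^0\subset T^+$, and $\Sp T^+\subset\Sp T^+\cup T^0$ is a pushout of $\Sp T^0\subset T^0$. So the first two inclusions lie in any cancellative class that contains the spine inclusions of $T^-$, $T^+$ and $T^0$. The third inclusion is
\begin{equation}\label{ends}
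\bx{\varnothing\subset T_1,\dots,\varnothing\subset T_m}_{\{1,\dots,m-1\}},
\end{equation}
which is inner anodyne. Induction on $\dim T$, using $\Sigma$ when $m=1$, now gives $\W'\subset\W$.

Conversely, the same decomposition shows that \eqref{ends} lies in $\W'$. A cancellative class that contains every map $\varnothing\subset S$ with $S$ representable contains every $b_S$, by induction on dimension, and hence every monomorphism. Applying this to one entry of \eqref{ends} at a time, we find that $\bx{u_1,\dots,u_m}_I\in\W'$ for arbitrary $u_j$ when $I=\{1,\dots,m-1\}$. By Lemma \ref{box}(ii), cancellation and induction on $m$, we may remove elements from $I$ as long as it stays non-empty. In particular the horizontal Oury horns lie in $\W'$.

It remains to show that $\bx{u_1,\dots,u_m}\in\W'$ if some $u_j$ is inner anodyne. For $m=1$ this holds because $\A_{n-1}\subset\W'_{n-1}$ by induction on $n$. For $m\ge2$, the map $\bx{u_1,\dots,u_m}_1\in\W'$ is a pushout of $\bx{u_1\ltp u_2,u_3,\dots,u_m}$ followed by $\bx{u_1,\dots,u_m}$. The shorter list again has an inner anodyne entry by Lemma \ref{Leibniz}(ii), so we conclude by induction on $m$ and cancellation.
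\end{proof}

\subsection{The two kinds of horn are interchangeable}
This subsection proves the following theorem.

\begin{theorem}\label{CJ}
The sets $\H$ and $\H'$ generate the same saturated class. In the Cisinski--Joyal model structure, an object is fibrant if and only if it has the RLP with respect to $\H'$. A map into a fibrant object is a fibration if and only if it has the RLP with respect to $\H'\cup\{e\}$.
\end{theorem}

We first decompose a Leibniz product so that a prescribed shuffle is attached last.

\begin{lemma}\label{shuffle}
Let $Z_0\subset Z$ be the inclusion $\bx{u_1,\dots,u_p}\ltp\bx{v_1,\dots,v_q}$. For a $(p,q)$-shuffle $\sigma$, let $w_\sigma$ be the corresponding interleaving of the $u_j$ and the $v_j$. Fix a shuffle $\zeta$, and let $Z_1$ be the union of $Z_0$ and all shuffles other than $\zeta$. Then $Z_0\subset Z_1$ is inner anodyne, and $Z_1\subset Z$ is a pushout of $\bx{w_\zeta}$.
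\end{lemma}
\begin{proof}
View the shuffles as paths in the $p\times q$ grid. Let $\dist(\sigma)$ be the number of unit squares that lie below exactly one of $\sigma$ and $\zeta$. Moving a corner of $\sigma$ across its square changes $\dist$ by $\pm1$. Let $I(\sigma)\subset\{1,\dots,p+q-1\}$ be the set of positions of the corners for which $\dist$ decreases.

Clearly $I(\zeta)=\varnothing$. If $\sigma\ne\zeta$, then $I(\sigma)\ne\varnothing$: among the squares below $\sigma$ and above $\zeta$, or among those above $\sigma$ and below $\zeta$, take an extremal one. Also, $I(\sigma)$ contains no two consecutive numbers. Indeed, the squares at consecutive corners share an edge and are separated by $\sigma$, and $\zeta$ cannot separate them in the opposite order.

A cell lies outside $Z_0$ if and only if its support is a path from $(0,0)$ to $(p,q)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$, and no label lies in the domain of the corresponding $u_j$ or $v_j$. The shuffles containing such a path arise by replacing each diagonal step with one of two corners. Exactly one of these shuffles maximises $\dist$. It is $\sigma$ if and only if the path is obtained from $\sigma$ by deleting a subset of $I(\sigma)$, and every such deletion gives a path of the above form.

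Attach the shuffles to $Z_0$ in an order along which $\dist$ does not increase, so that $\zeta$ comes last. By the previous paragraph, the cells added with $\sigma$ form the complement of $\bx{w_\sigma}_{I(\sigma)}$. This map is inner anodyne for $\sigma\ne\zeta$ by Lemma \ref{Leibniz}(i).
\end{proof}

\begin{lemma}\label{merge}
Let $\Psi\subset\Phi$ be the inclusion $\bx{u_1,\dots,u_m}$, let $0<c<m$, and let $\Lambda_0$ be the domain of $\bx{u_1,\dots,u_m}_c$. Suppose that $u_c\ltp u_{c+1}$ is an inner anodyne map $a$ followed by a pushout of a map $w$. Then there are inclusions $\Lambda_0\subset\Lambda\subset\Psi$ which are pushouts of
\[
\bx{u_1,\dots,u_{c-1},a,u_{c+2},\dots,u_m}\quad\text{and}\quad\bx{u_1,\dots,u_{c-1},w,u_{c+2},\dots,u_m}
\]
respectively, and $\Lambda\subset\Phi$ lies in $\W$.
\end{lemma}
\begin{proof}
The factorisation is given by the two parts of Lemma \ref{box}. Both $\Lambda_0\subset\Lambda$ and $\Lambda_0\subset\Phi$ are inner anodyne by Lemma \ref{Leibniz}(i), so $\Lambda\subset\Phi$ lies in $\W$.
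\end{proof}

\begin{proof}[Proof of Theorem \ref{CJ}]
By Lemma \ref{spines}, the Cisinski--Joyal model structure is $\M(\H)$. Theorem \ref{Cisinski} and Lemma \ref{Leibniz} then give the last two assertions with $\H$ in place of $\H'$. Note here that $e$ has a retraction, so that every object has the RLP with respect to it.

We prove the first assertion by induction on $n$. By Lemmas \ref{box}(i) and \ref{description}(ii), the vertical members of $\H$ and of $\H'$ generate the same saturated class.

Let $\kappa$ be a $c$-th horizontal hyperface of $T$, given by a shuffle $\zeta$. Apply Lemma \ref{merge} to $b_T$, using the factorisation of $b_{T_c}\ltp b_{T_{c+1}}$ from Lemma \ref{shuffle}. Then $\Lambda=\Lambda^\kappa T$ by Lemma \ref{description}(i). So the Oury horn $\Lambda_0\subset T$ is a map in the class generated by the vertical horns, followed by the inner horn $h':\Lambda^\kappa T\subset T$. Hence $\H$ lies in the saturated class generated by $\H'$. Moreover $h'\in\W$.

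To see that $h'\in\A$, factor it as an inner anodyne map followed by a map $f:Z\to T$ with the RLP with respect to $\H$. The monomorphisms against which $T$ has unique lifts form a cancellative class containing the spine inclusions, so $T$ is fibrant. Every map $J\to T$ is constant, so $f$ has the RLP with respect to $e$. Thus $f$ is a fibration. The trivial cofibration $h'$ therefore lifts against $f$, and so $h'$ is a retract of an inner anodyne map.
\end{proof}

\section{Which equivalence extensions are needed}\label{extensions}

\subsection{Lowering the dimension}
The next lemma plays the role of the analysis of vertical equivalence extensions in \cite[\S3.3]{Maehara}.

\begin{lemma}\label{reduction}
Let $\eps:\Psi\subset\Phi$ be an equivalence extension of height $k\ge1$ and shape $T\ne D_k$. There is a subobject $\Lambda\subset\Psi$ such that $\Lambda\subset\Phi$ lies in $\W$ and one of the following holds:
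\begin{itemize}
\item[(a)] $\eps$ is not essential and $\Lambda=\Psi$; or
\item[(b)] $\Lambda\subset\Psi$ is a pushout of an equivalence extension $\eps':\Psi'\subset\Phi'$ of height $k$, whose shape has the same height as $T$ and dimension $\dim T-1$. The resulting map $\Phi'\to\Phi$ commutes with the projections to $\Sigma^kJ$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\eps=\bx{b_{T_1},\dots,\eps_j,\dots,b_{T_m}}$ and use induction on $k$. If $m=1$, then $T_1\ne D_{k-1}$, so $k\ge2$. We apply $\Sigma$ to the data for $\eps_1$.

If $m\ge2$, choose an index $j'=j\pm1$ and apply Lemma \ref{merge} to the entries $\eps_j$ and $b_{T_{j'}}$. There are three cases.
\begin{itemize}
\item If $k=1$ and $T_{j'}\ne[0]$, then $\eps$ is not essential, and $e\ltp b_{T_{j'}}$ is inner anodyne by Lemma \ref{Leibniz}(iii). This gives (a).
\item If $k=1$ and $T_{j'}=[0]$, then $e\ltp b_{[0]}=e$. We take $w=e$.
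\item If $k\ge2$, then both entries are box products and Lemma \ref{shuffle} applies, with any $\zeta$. We take $w=\bx{w_\zeta}$. This is an equivalence extension of height $k-1$ whose shape is a shuffle of $T_j\times T_{j'}$.
\end{itemize}
In the last two cases, the shape of $w$ has dimension $\dim T_j+\dim T_{j'}$, and its height is the larger of the heights of $T_j$ and $T_{j'}$. So $\eps'=\bx{\dots,w,\dots}$ has the height and shape required in (b). The map from the codomain of $w$ to the codomain of $\eps_j$ collapses the edges that come from $T_{j'}$. Hence it commutes with the projections, and so does $\Phi'\to\Phi$.
\end{proof}

\begin{corollary}\label{generated}
Every equivalence extension of height $k\ge1$ lies in the cancellative class generated by $\H$ and $\Sigma^ke$. Those that are not essential lie in $\W$. In particular, all equivalence extensions are trivial cofibrations in Ara's model structure.
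\end{corollary}
\begin{proof}
Use induction on the dimension of the shape, and cancellation. In case (b), $\eps'$ is essential if and only if $\eps$ is, and $\Sigma^ke$ is essential. The map $e$ is a trivial cofibration by Theorem \ref{Cisinski}.
\end{proof}

\subsection{Only the type matters}\label{type}
Let $X$ have the RLP with respect to $\H$. Write $\Fun(B,X)$ for the simplicial set whose $r$-simplices are the maps $B\times\Delta[r]\to X$. By Lemma \ref{Leibniz} it is a quasi-category, and for a monomorphism $u$ the map $\Fun(u,X)$ is an inner fibration with the RLP with respect to $e$. Let $\Map(B,X)$ be the maximal Kan subcomplex. Then $\Map(-,X)$ takes monomorphisms to Kan fibrations by (S3), and takes pushouts along monomorphisms to pullbacks.

For a monomorphism $v$, the maps $u$ with $u\ltp v\in\W$ form a cancellative class containing $\H$. Since $X$ has the RLP with respect to $\W$ by Theorem \ref{CJ}, it follows that $\Fun(u,X)$ and $\Map(u,X)$ are trivial fibrations for $u\in\W$.

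For $x:\Sigma^kJ\to X$, let $F(x)$ be the fibre of
\[
\Map(\Sigma^kJ,X)\to\Map(D_k,X)
\]
that contains $x$.

\begin{lemma}\label{homotopy}
Let $\eps$ be an essential equivalence extension of type $(k,d)$ with $k,d\ge1$. Then $X$ has the RLP with respect to $\eps$ if and only if $\pi_{d-1}(F(x),x)$ is trivial for every $x:\Sigma^kJ\to X$.
\end{lemma}
\begin{proof}
Repeated use of Lemma \ref{reduction} gives essential extensions $\eps_t:\Psi_t\subset\Phi_t$ of type $(k,t)$ for $0\le t\le d$, with $\eps_d=\eps$ and $\eps_0=\Sigma^ke$. It also gives subobjects $\Lambda_t\subset\Psi_t$ for $t\ge1$, and maps
\[
\Sigma^kJ=\Phi_0\to\Phi_1\to\dots\to\Phi_d
\]
whose composite is a section of $\rho$. Fix $y:\Phi_d\to X$, and use $y$ and its restrictions as base points. Let $F_t(y)$ be the fibre of $\Map(\eps_t,X)$ that contains $y$. Let $P_t(y)$ be the fibre of $\Map(\Phi_t,X)\to\Map(\Lambda_t,X)$ that contains $y$, which is contractible.

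Since $\Lambda_t\subset\Psi_t$ is a pushout of $\eps_{t-1}$, the corresponding fibre of $\Map(\Psi_t,X)\to\Map(\Lambda_t,X)$ is $F_{t-1}(y)$. So restriction to $\Psi_t$ is a Kan fibration
\[
P_t(y)\to F_{t-1}(y)
\]
with fibre $F_t(y)$. Therefore $\pi_r(F_t(y))\cong\pi_{r+1}(F_{t-1}(y))$ for $r\ge0$, and
\[
\pi_0(F_{d-1}(y))\cong\pi_{d-1}(F_0(y)).
\]

Every map $\Psi_d\to X$ agrees on $\Lambda_d$ with some $y$. Hence $X$ has the RLP with respect to $\eps$ if and only if $P_d(y)\to F_{d-1}(y)$ is surjective on vertices for every $y$. As $P_d(y)$ is contractible, this says that $F_{d-1}(y)$ is connected, that is, $\pi_{d-1}(F_0(y))$ is trivial. Finally, every $x$ is the restriction of some $y$, namely $y=x\rho$.
\end{proof}

\subsection{No type is redundant}

\begin{lemma}\label{example}
Let $1\le k<n$ and $d\ge1$. There is a cellular set $X$ with the RLP with respect to $\H$, such that the equivalence extensions for which $X$ fails the RLP are exactly the essential ones of type $(k,d)$.
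\end{lemma}
\begin{proof}
Let $\iota^*:\Th n\to\Th k$ be restriction, and let $RB$ be the nerve of the category of elements of $\iota^*B$. The functor $R$ preserves monomorphisms and colimits, so it has a right adjoint $R_*$. The monomorphisms that $R$ sends to weak homotopy equivalences form a cancellative class $\mathcal C$.

\emph{The class $\mathcal C$ contains $\W$.} Restriction to $\Theta_k$ takes a box product to the box product of the restrictions to $\Theta_{k-1}$, and restriction to $\Theta_0$ inverts the Oury horns. So $\iota^*\H\subset\A_k$, by Lemma \ref{Leibniz}(i) and induction on $k$. In $\Th k$, representables have contractible categories of elements. So do spines, since they are glued from globes along globes. The claim follows from Lemma \ref{spines}.

\emph{The class $\mathcal C$ contains $\Sigma^je$ for $j\ne k$.} If $j>k$, then $\iota^*\Sigma^je$ is invertible. If $j<k$, consider the simplicial inclusions $i$ with $\Sigma^ji\in\mathcal C$. They form a cancellative class. It contains every map $\Delta[0]\to\Delta[r]$, because $\Sigma^j\Delta[r]\in\Theta_k$. Each simplicial horn, inner or outer, is built from a vertex by filling horns of lower dimension, so by induction the class contains all horn inclusions. Hence it contains $e$.

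By Corollary \ref{generated}, the class $\mathcal C$ therefore contains all equivalence extensions except possibly the essential ones of height $k$.

Write $H^*(B,A)$ for $H^*(RB,RA;\mathbb Z)$. We have $\iota^*\Sigma^kJ\cong D_k\cup_{\partial D_k}D_k$. Also $\partial D_{j+1}=D_j\cup_{\partial D_j}D_j$, so $R\partial D_k\simeq S^{k-1}$. Hence $H^*(\Sigma^kJ,D_k)$ is $\mathbb Z$ concentrated in degree $k$. Now let $\Psi\subset\Phi$ be essential of type $(k,t)$ with $t\ge1$. In the notation of Lemma \ref{reduction} we have $H^*(\Phi,\Lambda)=0$, so the composite
\[
H^q(\Phi',\Psi')\cong H^q(\Psi,\Lambda)\to H^q(\Psi)\to H^{q+1}(\Phi,\Psi)
\]
is an isomorphism for all $q$. By induction, $H^*(\Phi,\Psi)$ is $\mathbb Z$ concentrated in degree $k+t$. Moreover the last map above is surjective, so $H^{q+1}(\Phi,\Psi)$ is the cokernel of $H^q(\Phi)\to H^q(\Psi)$.

Put $q=k+d-1$ and $X=R_*K$, where $K$ is a Kan complex of type $K(\mathbb Z,q)$. By adjunction and the homotopy extension property, $X$ has the RLP with respect to $A\subset B$ if and only if $H^q(B)\to H^q(A)$ is surjective. This holds for the maps in $\mathcal C$, and for $\Sigma^ke$, which has a retraction. For an essential extension of type $(k,t)$ with $t\ge1$, it fails exactly when $t=d$.
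\end{proof}

\section{Characterisation of fibrations into $n$-quasi-categories}\label{characterisation}
From now on, fibrations and trivial cofibrations are those of Ara's model structure unless we say otherwise. Call a set $\E$ of equivalence extensions of positive height \emph{sufficient} if it contains an essential one of type $(k,d)$ for all $1\le k<n$ and $d\ge1$. For instance, the maps \eqref{standard} with these $k$ and $d$ form a sufficient set.

\begin{theorem}\label{main}
Let $1\le n\le\omega$ and let $\E$ be sufficient. For a map $f:X\to Y$ in $\Th n$ whose codomain is an $n$-quasi-category, the following are equivalent:
\begin{itemize}
\item[(i)] $f$ is a fibration;
\item[(ii)] $f$ has the RLP with respect to $\H\cup\E\cup\{e\}$;
\item[(iii)] $f$ has the RLP with respect to $\H'\cup\E\cup\{e\}$;
\item[(iv)] $X$ is an $n$-quasi-category and $f$ has the RLP with respect to $\H'\cup\{e\}$.
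\end{itemize}
If $\E$ is not sufficient, then (ii) and (iii) do not imply (i), even for $Y=[0]$. The map $e$ cannot be omitted from (ii), (iii) or (iv).
\end{theorem}
\begin{proof}
(ii) $\Leftrightarrow$ (iii) is part of Theorem \ref{CJ}, and (i) $\Rightarrow$ (ii) follows from Lemma \ref{spines} and Corollary \ref{generated}.

(ii) $\Rightarrow$ (iv): Both $f$ and $Y$ have the RLP with respect to $\H\cup\E$, and hence so does $X$. Let $1\le k<n$. By Lemma \ref{homotopy}, every $F(x)$ is contractible. Since $\Sigma^ke$ has a retraction, every fibre of the Kan fibration $\Map(\Sigma^ke,X)$ is of this form. So that map is a trivial fibration.

The domain and codomain of $\beta^{\hat\times r}$ are unions of Kan complexes, so every map from either of them to a quasi-category lands in the maximal Kan subcomplex. Hence $\Fun(\Sigma^ke,X)$ has the RLP with respect to $\beta^{\hat\times r}$. In other words, $X$ has the RLP with respect to $\Sigma^ke\ltp\beta^{\hat\times r}$. By Lemma \ref{spines}, Ara's model structure is $\M(\H\cup\{\Sigma^ke:1\le k<n\})$. Theorem \ref{Cisinski} and Lemma \ref{Leibniz} now show that $X$ is fibrant.

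(iv) $\Rightarrow$ (i): By Theorem \ref{CJ}, $f$ is a fibration in the Cisinski--Joyal model structure. A map between fibrant objects of a left Bousfield localisation is a fibration there if and only if it is one in the original model structure \cite[Proposition 7.21]{JT}.

Suppose that $\E$ misses the type $(k,d)$. Then the object of Lemma \ref{example} has the RLP with respect to $\H\cup\E\cup\{e\}$, but not with respect to the trivial cofibration \eqref{standard}.

Finally, $e$ is a map between $n$-quasi-categories, since $J$ is an injective object. It has the RLP with respect to every monomorphism that is bijective on vertices, and so with respect to $\H\cup\H'\cup\E$. It is not a fibration, since it is a non-invertible trivial cofibration.
\end{proof}

Taking $Y=[0]$ gives the description of the fibrant objects.

\begin{corollary}
Let $\E$ be a set of equivalence extensions of positive height. The $n$-quasi-categories are exactly the cellular sets with the RLP with respect to $\H'\cup\E$ if and only if $\E$ is sufficient. The same holds with $\H$ in place of $\H'$.
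\end{corollary}

The next corollary extends \cite[Corollary 6.3]{Maehara}.

\begin{corollary}\label{Quillen}
A left adjoint from $\Th n$ to a model category is left Quillen if and only if it sends each $b_T$ to a cofibration and each map in $\H'\cup\{\Sigma^ke:0\le k<n\}$ to a trivial cofibration. The same holds with $\H$ in place of $\H'$.
\end{corollary}
\begin{proof}
The conditions are clearly necessary. If they hold, the functor preserves cofibrations, and the monomorphisms that it sends to trivial cofibrations form a cancellative class. This class contains $\H$ and all equivalence extensions, by Theorem \ref{CJ} and Corollary \ref{generated}. By Theorem \ref{main}, the right adjoint then preserves fibrations between fibrant objects. This suffices, because a cofibration is trivial as soon as it lifts against all fibrations between fibrant objects \cite[Lemma 7.14]{JT}.
\end{proof}

\section{Fibrations with arbitrary codomain}\label{arbitrary}
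The set consisting of $\H$, $\H'$ and all equivalence extensions is countable, and each of its members is a map between countable cellular sets. The following theorem shows that the hypothesis on $Y$ in Theorem \ref{main} is needed for this set and for every other set of this kind.

\begin{theorem}\label{uncountable}
Let $1\le n\le\omega$, and let $S$ be a countable set of trivial cofibrations between countable objects of $\Th n$. There is a simplicial set $Y$ with one vertex such that $[0]\to Y$ has the RLP with respect to $S$ and is a non-invertible trivial cofibration. In particular, this map is not a fibration.
\end{theorem}

Let $\ell_1,\ell_2,\dots$ be positive integers, to be chosen later. We define a $2$-dimensional simplicial set $Y$ with one vertex. Its non-degenerate edges are $x_i$ for $i\ge0$, and $y_{i,t}$ for $i\ge1$ and $0\le t\le\ell_i$. For each $i\ge1$ it has $\ell_i+2$ non-degenerate triangles, numbered $0,\dots,\ell_i+1$, which witness the relations
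\[
x_i\,y_{i,0}=1,\qquad y_{i,t-1}\cdot1=y_{i,t}\quad(1\le t\le\ell_i),\qquad x_i\,y_{i,\ell_i}=x_{i-1}
\]
in this order. Here $1$ is the degenerate edge. We say that these triangles and the edges $x_i$ and $y_{i,t}$ have \emph{level} $i$. Write $hK$ for the homotopy category of a simplicial set $K$.

\begin{lemma}\label{telescope}\hfill
\begin{itemize}
\item[(i)] The map $[0]\to Y$ is a trivial cofibration.
\item[(ii)] If a simplicial subset $Y'\subset Y$ contains an edge of level $i$ that is invertible in $hY'$, then $Y'$ contains every triangle of level $i+1$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The relations of level $i$ give $x_{i-1}=1$. Hence all $x_i$, and then all $y_{i,t}$, equal $1$ in $hY$. So $hY$ is trivial and $Y$ is simply connected. In the normalised chain complex, an invertible integral change of basis turns the boundaries of the triangles of level $i$ into $x_{i-1}$ and the $x_i+y_{i,t}$ for $0\le t\le\ell_i$. As $i$ varies, these form a basis of the $1$-chains. So $Y$ is weakly contractible.

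By (S3), a fibrant replacement of $Y$ in Joyal's model structure is a contractible Kan complex. Thus $[0]\to Y$ is a trivial cofibration there. The embedding $\widehat\Delta\to\Th n$ is left Quillen by the case $n=1$ of Corollary \ref{Quillen}.

(ii) Suppose that $Y'$ omits triangle number $s$ of level $i+1$. In the bicyclic monoid, presented by generators $p,q$ and the relation $pq=1$, neither $p$ nor $q$ is invertible. Send
\[
x_i\mapsto p,\qquad y_{i,t}\mapsto q\ \text{ (if $i\ge1$)},\qquad y_{i+1,t}\mapsto p\ \text{ for }t\ge s,
\]
and send all other edges to $1$. This respects the relation of every triangle except the omitted one. So it defines a functor on $hY'$ under which no edge of level $i$ becomes invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uncountable}]
Let $A\to B$ be the coproduct of the maps in $S$, and let $[0]\to B/A$ be its pushout along $A\to[0]$. It suffices to choose the $\ell_i$ so that every map $B/A\to Y$ is constant. Equivalently, every map from the countable simplicial set $C=\pi_!(B/A)$ to $Y$ should be constant.

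We first show that $hC$ is a groupoid. The monomorphisms that $h\pi_!$ sends to isomorphisms form a cancellative class. Since $\pi_!\Sigma Z=\Delta[1]$ for connected $Z$, this class contains the spine inclusions and the maps $\Sigma^ke$ for $k\ge1$. By Lemma \ref{spines} and Corollary \ref{generated}, nerves of categories therefore have unique lifts against $\H$ and against all equivalence extensions of positive height. By Theorem \ref{main}, such nerves are $n$-quasi-categories, and the nerve of the inclusion of the maximal subgroupoid of $hC$ is a fibration. Lifting the trivial cofibration $[0]\to B/A$ against this fibration shows that the identity of $hC$ factors through that subgroupoid.

An edge that is invertible in $hC$ is already invertible in the homotopy category of some finite simplicial subset. So we can write $C$ as a union of finite simplicial subsets $C_0\subset C_1\subset\cdots$ such that every edge of $C_j$ is invertible in $hC_{j+1}$. Choose $\ell_r$ larger than the number of non-degenerate simplices of $C_{2r}$.

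Suppose that $g:C\to Y$ is not constant. Every non-degenerate triangle of $Y$ has a non-degenerate edge, so $g(C_j)$ contains an edge of level $i$ for some $i$ and $j$. That edge is invertible in the homotopy category of $g(C_{j+1})$. By Lemma \ref{telescope}(ii), $g(C_{j+1})$ contains all triangles of level $i+1$, and hence an edge of level $i+1$. Repeating the argument, $g(C_{j+t})$ contains all triangles of level $i+t$ for every $t\ge1$. Take $t>j$ and put $r=i+t$. Then $j+t\le2r$, so $g(C_{2r})$ has more than $\ell_r$ non-degenerate simplices. This contradicts the choice of $\ell_r$.
\end{proof}

\begin{remark}
For $n=1$, the theorem says that every generating set of trivial cofibrations for Joyal's model structure is uncountable or contains a map with uncountable codomain. Since $[0]\to Y$ is bijective on vertices, the same holds for generators of the trivial cofibrations that are bijective on vertices. In particular, the latter are not generated by the inner and special outer horn inclusions, contrary to \cite[Conjecture 5.24]{Feller}.
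\end{remark}

\end{document}
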